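\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{exas}[defi]{Examples}
\newtheorem{rem}[defi]{Remark}
\newtheorem{que}[defi]{Question}

\title{Order $1$ congruences of lines with singular fundamental scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we classify irreducible order $1$ congruences of lines in $\PP^N$ without assuming that the fundamental scheme is smooth. We only ask that the lines through its singular points form a family of codimension $s>\min(c,5)$, where $c$ is the codimension of its smooth part. If the secant index is at least $3$, the congruence is a linear section of the Grassmannian ($c=2$), or is defined by a trivector ($c=3$), or consists of the $3$-secant lines to a projected Severi variety ($c=5,9$). There is one possible exception, with $N=43$, $c=8$ and $s\leq 7$. The first two families exist in arbitrarily large dimension, and the constant $5$ cannot be lowered. The classification conjectured by Peskine is the case $s=\infty$.
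\end{abstract}

\maketitle

\section{Introduction}

Let $\PP^N=\PP(V)$ be the complex projective space. In this note a congruence is an irreducible and reduced subvariety $\Sigma\subset G(1,N)$ of dimension $N-1$. It has order $1$ if a general point lies on exactly one of its lines. Peskine \cite{Pes} gave the set of points lying on infinitely many lines a natural scheme structure, the fundamental scheme $Z$. A general line of $\Sigma$ meets $Z$ in a scheme whose length $k$ is called the secant index.

The main theorem of \cite{Pes} concerns Cohen-Macaulay congruences with $Z$ smooth. For $k\geq3$ it says in particular that $Z$ is connected, that its codimension $c$ satisfies $k(c-1)=N-1$, and that $K_\Sigma=O_\Sigma(-c)$. Using Zak's theorem \cite{Zak}, Peskine deduces the classification for $k\leq 3$. He describes two examples with $k=4$ and conjectures that there are no others with $k\geq 4$.

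These two examples belong to infinite series, whose later members have a singular fundamental scheme. Our purpose is to characterize the whole series. We measure the singularities as follows.

\begin{defi} Let $\Sigma$ be an order $1$ congruence with fundamental scheme $Z$.

1) We denote by $X$ the smooth locus of the scheme $Z$, and put $\Sing Z=Z\setminus X$.

2) We denote by $s$ the codimension in $\Sigma$ of the family of lines of $\Sigma$ meeting $\Sing Z$. If $Z$ is smooth, $s=\infty$.
\end{defi}

For $k\geq 3$ and $s\geq2$, the variety $X$ is connected; let $c$ be its codimension. Our main result, Theorem \ref{main}, states that if $s>\min(c,5)$, then $c\in\{2,3,5,9\}$ and $\Sigma$ is linear, or is defined by a trivector, or is attached to a Severi variety. The only case we cannot settle is $(N,k,c)=(43,6,8)$ with $s\in\{6,7\}$. No Cohen-Macaulay hypothesis is made. An example with $c=7$ and $s=5$ shows that the constant $5$ is sharp. Peskine's conjecture follows (Corollary \ref{smooth}).

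Let us mention the closest earlier results. In codimension $2$, De Poi \cite{DeP} classified the smooth varieties whose $(N-1)$-secant lines form an irreducible order $1$ congruence. Agafonov and Ferapontov \cite{Ag-Fe} proved linearity results for $N\leq4$ when the lines through a general fundamental point form a plane pencil. De Poi and Mezzetti \cite{DeP-Me} studied non-linear congruences with this property for $N\geq5$. The congruences defined by trivectors are the subject of \cite{DFMR}.

The comparison of characteristic classes along the two projections of the universal line is used in \cite{Pes} for the canonical class, and by Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} for Fano bundles. Under our hypothesis the Barth-Larsen theorem is not available. We replace it by a theorem of the same type (Proposition \ref{barth}), which comes from the symmetry between the $k$ fundamental points of a line, and by a product formula for the trace (Lemma \ref{trace}).

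\section{Notations and Examples}

Let $Q$ be the rank $2$ quotient bundle on $G=G(1,N)$, and let $\mathcal I=\PP_G(Q)=\PP_{\PP^N}(\Omega(2))$ be the incidence variety. Here $\Omega$ and $T$ are the cotangent and tangent bundles of $\PP^N$. We denote by $Y\subset\mathcal I$ the universal line over $\Sigma$, with its projections
$$p:Y\rightarrow\PP^N,\qquad q:Y\rightarrow\Sigma,$$
and by $\theta$ and $\eta$ the hyperplane classes of $\PP^N$ and $G$.

Since $p$ is birational, $Y$ is the closure of a rational section of $\mathcal I\rightarrow\PP^N$. This section corresponds to a torsion free quotient
$$\Omega(2)\rightarrow J(k)\rightarrow0,$$
where $J$ is the ideal of a scheme of codimension at least $2$. This scheme is $Z$. As in \cite{Pes}, $Y$ is the blowing up of $J$, and the exceptional Cartier divisor $E$ has class $k\theta-\eta$. Equivalently, there is a homogeneous polynomial map $v:V^*\rightarrow V^*$ of degree $k-1$ such that $Z$ is defined by $x\wedge v(x)=0$ and the line through $x\notin Z$ is $\langle x,v(x)\rangle$.

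We describe the examples in two groups. The first consists of the two infinite series.

\begin{exas}\label{series}
1) Cut $G$ by $N-1$ general hyperplanes (see \cite{DeP}). Then $J(k)$ is the cokernel of a general map $O^{N-1}\rightarrow\Omega(2)$, so $k=N-1$ and $c=2$. This map has corank $j$ in codimension $j(j+1)$, and there the fiber of $p$ is $\PP^j$. Singular points of $Z$ have $j\geq2$, so $s\geq3$.

2) Let $N=2k+1$. A trivector $\tau\in\Lambda^3V$ gives a skew-symmetric map $T(-1)\rightarrow\Omega(2)$. If its generic corank is $1$, the kernels of the forms $\tau(x,\cdot,\cdot)$, for $x$ general, are dense in an order $1$ congruence. We call it the congruence of $\tau$ (see \cite{DFMR}). For $\tau$ general, $Z$ is defined by the maximal pfaffians, the secant index is $k$ and $c=3$. The corank is $2j+1$ in codimension $j(2j+1)$, and there the fiber of $p$ is $\PP^{2j}$. Hence $s\geq5$.
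\end{exas}

In the second group $k=3$. Suppose that $V^*$ is a commutative algebra, not necessarily associative, in which $x^3=\beta(x)x$ for a quadratic form $\beta$. Polarizing gives
\begin{equation}\label{polar}
x(yz)+y(zx)+z(xy)=\beta(y,z)x+\beta(z,x)y+\beta(x,y)z .
\end{equation}
Taking $y=x$ and $z=x^2$, we see that $\langle x,x^2\rangle$ is a subalgebra. So $v(x)=x^2$ defines an order $1$ congruence, unless $x\wedge x^2$ vanishes identically.

\begin{exas}\label{cubic}
1) Take the traceless hermitian $3\times3$ matrices over a complex composition algebra of dimension $m\in\{1,2,4,8\}$, and for $x^2$ the traceless part of the square. Then $Z$ is the projected Severi variety of dimension $2m$ in $\PP^{3m+1}$, which is smooth, and $\Sigma$ is the congruence of its $3$-secant lines (see \cite{Il-Ma}, \cite{Pes}).

2) For $m=4$, the preceding algebra $A$ consists of the traceless self-adjoint endomorphisms $M$ of a symplectic space $\CC^6$. On $A\oplus\CC^6$ put
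$$(M,u)^2=\big(M^2-\tfrac16\mathrm{tr}(M^2),\,-Mu\big).$$
One checks that $x^3=\frac1{12}\mathrm{tr}(M^2)\,x$. This gives a congruence in $\PP^{19}$; it comes from the sextonionic plane of Landsberg and Manivel \cite{La-Ma}.

Let $C$ be the cone with vertex $\PP^5=\{M=0\}$ over the projected Severi variety, so that $\dim C=14$. At a point of $C\setminus\PP^5$ there is a unique scalar $\mu$ such that $M+\mu$ has rank $2$, and $Z$ is cut out in $C\setminus \PP^5$ by $(M+\mu)u=0$. Thus $Z\setminus\PP^5$ is a rank $4$ vector bundle over a smooth $8$-fold, and $c=7$.

A line of $\Sigma$ meeting $\PP^5$ lies in $C$. The lines of this kind which are not in $Z$ depend on at most $13$ parameters. The others lie in $\PP^5$, or in the closure of a fiber of the vector bundle. The lines in these closures form an irreducible family of dimension $14$, which is not contained in $\Sigma$ by Lemma \ref{cone} below. As $\dim\Sigma=18$, we find $s\geq5$.
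\end{exas}

\section{The smooth locus of the fundamental scheme of an order $1$ congruence}

In this section $k\geq3$ and $s\geq2$. We put $a=k-1$. Cohomology has rational coefficients.

Let $U=\PP^N\setminus\Sing Z$. Then $Y^*=p^{-1}(U)$ is the blowing up of $U$ along $X$, so it is smooth. Let $S\subset\Sigma$ be the open set of lines contained in $U$, and $Y^\circ=q^{-1}(S)\subset Y^*$. Then $S$ is smooth too. We write $E^*=E\cap Y^*$ and $E^\circ=E\cap Y^\circ$.

The complement of $Y^\circ$ in $Y$ has codimension $s$. Therefore $H^i(Y^*)\rightarrow H^i(Y^\circ)$ is bijective for $i\leq2s-2$, and $H^i(E^*)\rightarrow H^i(E^\circ)$ is injective for $i\leq2s-3$. Since the fibers of $p$ over $Z$ have positive dimension, $\Sing Z$ has codimension at least $s+1$ in $\PP^N$.

The Chern roots of $Q$ on $Y$ are $\theta$ and $\zeta=\eta-\theta$. The relative tangent bundle of $q$ has class $\theta-\zeta$. The ring $H^*(Y^\circ)$ has an involution $\iota$ which fixes $H^*(S)$ and exchanges $\theta$ and $\zeta$. We have
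$$E=a\theta-\zeta,\qquad \iota E=a\zeta-\theta .$$
The operator $\partial=q^*q_*$ acts on polynomials in $\theta,\zeta$ as $f\mapsto(f-\iota f)/(\theta-\zeta)$. For classes $A,B$ of even degree,
\begin{equation}\label{leibniz}
\iota A=A+(\zeta-\theta)\partial A,\qquad \partial(AB)=\iota A\cdot\partial B+\partial A\cdot B .
\end{equation}

\begin{pro}\label{basic}
The variety $X$ is connected. If $c=m+1$ is its codimension, then $N=km+1$ and $K_S=O_S(-c)$.
\end{pro}

\begin{proof}
A general line of $\Sigma$ meets $X$, so $X$ is not empty. The components $E_i$ of $E^*$ are disjoint, and one of them has positive degree on the fibers of $q$. Hence all these degrees $k_i$ are positive, since a component of degree $0$ would contain a fiber.

Write $E_i/k_i=(\theta-\zeta)/2+\delta_i$ with $\delta_i\in H^2(S)$. If there are two components, $\partial(E_1E_2)=0$ gives $\delta_1+\delta_2=0$. So $E_1/k_1+E_2/k_2=E-(k-2)\theta$. On a general line of $\PP^N$ this gives $k=2$, a contradiction.

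The other assertions follow, as in \cite{Pes}, from $-(N+1)\theta+mE=K_{Y^\circ}=K_S+\eta-2\theta$.
\end{proof}

We denote by $\cN$ the normal bundle of $X$, by $h$ its hyperplane class and by $d$ the degree of its closure.

For $x\in X$, the surjection $\Omega(2)|_X\rightarrow\cN^\vee(k)$ shows that the lines of $\Sigma$ through $x$ form a linear space $\Sigma(x)=\PP^m$. They sweep out a linear space $\Pi_x=\PP^{m+1}$. These spaces form a projective bundle $\Pi\subset X\times\PP^N$, with projections $p_1,p_2$ and hyperplane classes $\theta_1,\theta_2$.

The blowing up of $\Pi$ along the diagonal is $E^*\times_\Sigma Y$. Its exceptional divisor $\Delta$ is the tautological section, of class $\theta_1+\theta_2-\eta$. The inverse image of $E$ by the second projection is $\Delta+\tilde\cD$, where $\tilde\cD$ has class $a\theta_2-\theta_1$. So $\tilde\cD$ is the inverse image of a divisor $\cD\subset\Pi$. Its fiber $D_x\subset\Pi_x$ is defined by a form of degree $a$, and agrees with $Z\cap\Pi_x$ away from $x$.

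\begin{lem}\label{cone}
For $x\in X$ general, $x\notin D_x$, the hypersurface $D_x$ is smooth outside $\Sing Z$, and $\dim (D_x\cap\Sing Z)\leq m-s$. In particular, if $s>m$, then $D_x$ is smooth and $\Sigma(x)\subset S$.
\end{lem}

\begin{proof}
The map $E^\circ\rightarrow S$ is generically \'etale, so $\Delta\not\subset\tilde\cD$. Hence $x\notin D_x$, and no line of $\Sigma(x)$ lies in $Z$. A line not contained in $Z$ carries finitely many pairs $(x,x')\in X\times\Sing Z$. So the pairs carried by such lines of $\Sigma$ depend on at most $N-1-s=\dim X+m-s$ parameters. This gives the inequality.

For smoothness we use the Aligned Ordered Hilbert Scheme Theorem of Gruson and Peskine \cite{Gr-Pe}, which holds for smooth quasi-projective varieties. For $o\in\PP^N$ general, it says that the ordered $a$-tuples which lie on a line through $o$, and whose sum is a subscheme of $X$, form a smooth scheme of dimension $N-1-am=m$.

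The spaces $\Pi_x$ fill a dense subset of $\PP^N$, so we may take $o$ general in $\Pi_x$. Consider the lines through $o$ in $\Pi_x$ which miss $\Sing Z$. The orderings of their intersections with $D_x$ form a locally closed subscheme, of pure dimension $m$, of this smooth scheme. It is therefore smooth. It is flat over $D_x$, and for $o$ general its image contains any given point of $D_x\cap X$.
\end{proof}

\begin{pro}\label{barth}
The map $H^i(\PP^N)\rightarrow H^i(X)$ is surjective for $i\leq\min(m-1,s-2)$.
\end{pro}

\begin{proof}
The fibers of $\Pi\setminus\cD\rightarrow X$ are empty, or smooth and affine of dimension $m+1$. Their cohomology with compact supports vanishes in degrees $\leq m$. By proper base change $H^j(\Pi,\cD)=0$ for $j\leq m$. Thus
\begin{equation}\label{lef}
H^i(\cD)=H^i(\Pi)=\bigoplus_l\, p_1^*H^{i-2l}(X)\,\theta_2^l .
\end{equation}

Put $\cD^\circ=\cD\cap(X\times X)$. It is the closure of the set of pairs of distinct points spanning a line of $\Sigma$, so it is stable under the exchange of factors. We claim that $H^i(\cD)\rightarrow H^i(\cD^\circ)$ is injective and that its image contains $p_2^*H^i(X)$.

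Recall that on a hypersurface in a smooth variety, cohomology with supports in a closed subset of codimension $b$ vanishes in degrees $<b$. Indeed the shifted constant sheaf is perverse \cite[Theorem 5.1.20]{Dim}.

The open set $q(Y^*)\subset\Sigma$ is smooth, so the part $E^1$ of $E$ lying over it is a hypersurface in a smooth variety. The set $W=E^1\setminus E^*$ has finite fibers over $\Sigma\setminus S$, so it has codimension at least $s$ in $E^1$. Away from the diagonal, $(x,x')\mapsto(\langle x,x'\rangle,x')$ maps $\cD$ to $E^1$, with fibers of dimension at most $1$. The inverse image of $W$ is $B=\cD\setminus\cD^\circ$. So $B$ has codimension at least $s-1$ in $\cD$, which gives the injectivity. For $\alpha\in H^i(X)$, the obstruction in $H^{i+1}_B(\cD)$ to extending $p_2^*\alpha$ is the inverse image of the obstruction to extending $p^*\alpha$ to $E^1$. The latter lies in $H^{i+1}_W(E^1)=0$. The claim follows.

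We now argue by induction on $i$, and write $\equiv$ for equality modulo polynomials in the tautological classes. By \eqref{lef} and the claim, $p_2^*\alpha\equiv p_1^*\alpha'$ on $\cD^\circ$ for some $\alpha'\in H^i(X)$.

Let $j:E^\circ\rightarrow Y^\circ$ be the inclusion. By base change, the restriction of $\partial j_*p^*\alpha$ to $E^\circ$ is obtained by integrating $p_2^*\alpha$ along the fibers of $\Delta+\tilde\cD$. It is therefore $\equiv p^*(\alpha+a\alpha')$. On the other hand, the blowing up formula and the induction hypothesis show that $H^i(Y^\circ)=H^i(Y^*)$ consists of polynomials in $\theta,\zeta$. So $p^*(\alpha+a\alpha')\equiv0$ on $E^\circ$, hence on the projective bundle $E^*$. This gives $\alpha+a\alpha'\equiv0$ on $X$.

We have proved that $p_1^*\alpha\equiv-a\,p_2^*\alpha$ on $\cD^\circ$. Exchanging the factors, we get $(a^2-1)p_1^*\alpha\equiv0$. Since $a\geq2$, \eqref{lef} shows that $\alpha$ is a polynomial in $h$.
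\end{proof}

Let $\cM=p^*\cN/O_{E^*}(E)$, a bundle of rank $m$ on $E^*$. For a class $\alpha$ on $E^\circ$ we put $\Tr\alpha=\partial j_*\alpha$.

\begin{lem}\label{trace}
In $H^*(Y^\circ)$ we have, for $\alpha,\alpha'$ of even degree,
\begin{gather}
\Tr\Big(\ch(\cM)\,\frac{1-e^{-E}}{E}\Big)=\partial\big((N+1)e^\theta-e^{\theta-\zeta}\big),\label{T1}\\
\Tr c_m(\cM)=d\,\partial(\theta^{m+1}),\label{T2}\\
k\,j_*(\alpha\alpha')+\iota E\,\Tr(\alpha\alpha')=j_*\alpha\Tr\alpha'+j_*\alpha'\Tr\alpha+(\zeta-\theta)\Tr\alpha\Tr\alpha'.\label{T3}
\end{gather}
\end{lem}

\begin{proof}
The exact sequence $0\rightarrow T_{Y^*}\rightarrow p^*T\rightarrow j_*\cM\rightarrow0$ of \cite[Lemma 15.4]{Ful} gives
\begin{equation}\label{TS}
q^*\ch(T_S)=(N+1)e^\theta-1-e^{\theta-\zeta}-\ch(j_*\cM).
\end{equation}
Applying $\partial$ and Grothendieck-Riemann-Roch for $j$, we get \eqref{T1}. The key formula $j_*c_m(\cM)=p^*[X]$ of \cite[Proposition 6.7]{Ful} gives \eqref{T2}. Finally \eqref{T3} results from \eqref{leibniz} and $E\,j_*(\alpha\alpha')=j_*\alpha\,j_*\alpha'$.
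\end{proof}

\begin{lem}\label{num}
Let $t\leq\min(m,s-1)$, and assume that $i!\ch_i(\cN)=\nu_ih^i$ with $\nu_i\in\QQ$ for all $i\leq t$.

1) If $t\geq1$, then $2\nu_1=km+2a$.

2) If $t\geq2$, then $(k,m)=(3,8)$ or $(6,7)$.

3) If $t\geq3$, then $(k,m)=(3,8)$.
\end{lem}

\begin{proof}
By \eqref{TS}, for $1\leq n\leq t+1$ the class $n!\,q^*\ch_n(T_S)$ is the polynomial
$$\Phi_n(\theta,\zeta)=(N+1)\theta^n+E^n-(\theta-\zeta)^n+\sum_{i<n}\binom ni\nu_i\,\theta^i(-E)^{n-i},\qquad \nu_0=c .$$
By Lemma \ref{cone}, $X$ contains a complete variety of dimension $t$, so $h^t\neq0$. The blowing up formula then shows that the monomials of degree $\leq t$ in $\theta,E$ are independent in $H^*(Y^\circ)$. Since $\partial\Phi_n=0$, the polynomial $\Phi_n$ is symmetric.

Note that $\Phi_n(0,1)=c$. The equation $\Phi_2(1,0)=c$ is 1). The equations $\Phi_3(1,0)=c$ and $\Phi_3(1,-1)=0$ read
$$3\nu_2=m-ma^2+3\nu_1a,\qquad 3\nu_2=m-mk^2+3\nu_1k-6/k .$$
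With 1), they give $(k-2)(km-6k-6)=0$, whence 2).

For $(k,m)=(6,7)$ we find $\nu_1=26$ and $\nu_2=74$, and $\Phi_4(1,0)=c$ gives $\nu_3=188$. Then $\Phi_4(1,5)=-212$ and $\Phi_4(5,1)=-37652$. This proves 3).
\end{proof}

For small $m$, Proposition \ref{barth} does not reach the class we need. The product formula \eqref{T3} takes its place.

\begin{pro}\label{small}
Assume that $2\leq m\leq4$ and $s\geq m+2$. Then either $m=2$ and $c_1(\cN)=(2k-1)h$ in $H^2(X)$, or $(k,m)=(3,4)$.
\end{pro}

\begin{proof}
Put $t=1$ if $m=2$ and $t=2$ otherwise, and let $u=\ch_t(\cN)$. If $m=2$ and $u\in\QQ h$, we conclude by Lemma \ref{num}. If $m\geq3$, then $H^2(X)=\QQ h$ by Proposition \ref{barth}, and $u\notin\QQ h^2$ by Lemma \ref{num}. So we assume that $u\notin\QQ h^t$, and we prove that $(k,m)=(3,4)$.

\medskip
\emph{Step 1: computation modulo $h$.} There is a graded ring homomorphism from $H^{\rm even}(X)$ to $\QQ[\epsilon]/(\epsilon^2)$ sending $h$ to $0$ and $u$ to $\epsilon$. By the projective bundle formula it extends to a homomorphism $\alpha\mapsto\bar\alpha$,
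$$H^{\rm even}(E^*)\rightarrow\QQ[\epsilon,\zeta]/(\epsilon^2,\zeta P),\qquad P=\zeta^m-(-1)^t\epsilon\,\zeta^{m-t}.$$
It sends $\theta$ to $0$, $E$ to $-\zeta$ and $c_m(\cM)$ to $P$.

Since $s\geq m+2$, classes and identities in $H^{\leq2m+2}(Y^\circ)$ extend to $Y^*$ and can be restricted to $E^*$. For $\alpha\in H^{2i}(E^*)$ with $i\leq m$, put
$$\alpha^\dagger=(\overline{\Tr\alpha}-\bar\alpha)/a .$$
Then $1^\dagger=1$ and $E^\dagger=a\zeta$, and \eqref{T3} becomes $\zeta\big((\alpha\alpha')^\dagger-\alpha^\dagger\alpha'^\dagger\big)=0$. So $\dagger$ is multiplicative in degrees $<m$, and in degree $m$ up to a rational multiple of $P$.

The class $\gamma=\ch(\cM)(1-e^{-E})/E$ has $\bar\gamma=(c+\epsilon-e^{-\zeta})(e^\zeta-1)/\zeta$. So \eqref{T1} gives $\gamma^\dagger=(am-\epsilon)(e^\zeta-1)/(a\zeta)$. In degrees $\leq m$ and modulo $\QQ P$ we obtain
$$\ch(\cM)^\dagger=\Big(1-\frac\epsilon{am}\Big)\sum_i\pi_i\frac{\zeta^i}{i!},\qquad\text{where}\quad\sum_i\pi_i\frac{\zeta^i}{i!}=am\,\frac{e^\zeta-1}{1-e^{-a\zeta}} .$$
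Here $\pi_0=m$, $\pi_1=mk/2$ and $\pi_2=mk(k+1)/6$.

Let $\sigma_i$ be the elementary symmetric functions corresponding to the power sums $\pi_i$. Recall that the logarithm of the total Chern class is $\sum_{i\geq1}(-1)^{i-1}(i-1)!\ch_i$. So \eqref{T2} becomes, for some $\rho\in\QQ$,
$$d\zeta^m=a\sigma_m\zeta^m+\frac{(-1)^t}m\Big(\sum_{i=0}^{m-t}(-1)^i\frac{(i+t-1)!}{i!}\pi_i\sigma_{m-t-i}\Big)\epsilon\zeta^{m-t}+\rho P .$$
Comparing coefficients, we find $d=a\sigma_m+\rho$ and
\begin{equation}\label{rho}
\rho=k/2\quad(m=2,3),\qquad \rho=\pi_2/4=k(k+1)/6\quad(m=4).
\end{equation}

\medskip
\emph{Step 2: restriction to $D=D_x$, for $x$ general.} By Lemma \ref{cone}, $D$ is a smooth hypersurface of degree $a$ in $\PP^{m+1}$. The part of $E$ lying over $\Sigma(x)\subset S$ is the disjoint union of $p^{-1}(x)$ and $D$. So the coefficient of $\zeta^i$ in $\alpha^\dagger$ is $\frac1a\int_D\alpha h^{m-i}$, and $d=1+\int_Dc_m(\cM)$.

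By the Lefschetz theorem, $\ch_i(\cM)|_D=\pi_ih^i/i!$ unless $2i=m$. (In degree $m$ this follows from the value of $\gamma^\dagger$ and from $E|_D=ah$.) For $2i=m$ one has to add the primitive part $u_0$ of $u|_D$. Therefore
$$\rho=1\quad(m=3),\qquad\rho=1+\tfrac12u_0^2\quad(m=2,4).$$
For $m=2$ the Hodge index theorem gives $u_0^2\leq0$. As $k\geq3$, \eqref{rho} excludes $m=2$ and $m=3$. So $m=4$. Newton's formulas give $a\sigma_4=(k^3-k)(2k-1)(4k-3)/90$, hence
\begin{equation}\label{deg}
u_0^2=\frac{(k+3)(k-2)}3,\qquad d=\frac{k(k+1)(8k^3-18k^2+13k+12)}{90}.
\end{equation}

\medskip
\emph{Step 3: restriction to a general $\PP^4\subset\PP^N$.} We compute in two ways the number
$$\omega=\int_{\PP^4}\big(k\Tr(u^2)-(\Tr u)^2\big).$$
Since $s\geq6$, the inverse image of a general $\PP^5$ lies in $Y^\circ$. It meets $E$ transversally along $d$ fibers of $p$, so $j_*u$ and $j_*(u^2)$ vanish on it. We integrate \eqref{T3} over it, with $\alpha=\alpha'=u$. Since $\iota E=k(k-2)\theta-aE$ and $\zeta-\theta=(k-2)\theta-E$, we get $(k-2)\omega=da\,u_0^2$, that is
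\begin{equation}\label{om1}
\omega=(k-1)(k+3)d/3 .
\end{equation}

Next, a general $\PP^4$ misses $Z$. Let $H$ be its hyperplane class and put $\alpha^\flat=\frac1k\Tr\alpha|_{\PP^4}$. Then $\theta^\flat=aH$ and $\zeta^\flat=H$. By \eqref{T3}, $\flat$ is multiplicative in degrees $\leq3$. By \eqref{leibniz}, it is also multiplicative when one factor is a polynomial in $\theta,\zeta$. So \eqref{T1} gives
$$\ch(\cM)^\flat=(4k+2-e^{-H}-e^{-aH})\,e^{aH}\,\frac{1-e^{-(k-2)H}}{1-e^{-k(k-2)H}} .$$
By Newton's formulas, the fourth Chern class attached to this series is $bH^4$, where
\begin{multline*}
720\,b=64k^8-272k^7+496k^6-448k^5+350k^4-88k^3\\
-476k^2+928k-434+240k^{-1}+360k^{-2}.
\end{multline*}
Now $c_1(\cM)$ is a polynomial in $\theta,\zeta$. So in the expression of $c_4(\cM)$ in terms of the $\ch_i(\cM)$, multiplicativity can only fail for the term $\frac12u^2$. Thus $c_4(\cM)^\flat=(b+\omega/2k^2)H^4$, and \eqref{T2} reads
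$$d(1+a+a^2+a^3+a^4)=kb+\omega/2k .$$
Substituting \eqref{deg}, we find
$$36\,\omega=-k^5(k-4)(2k-3)(2k-5)+42k^4-92k^3+53k^2-24k-36 .$$
For $k\geq5$ this is negative, contrary to \eqref{om1}. For $k=4$ it gives $\omega=155$, whereas $d=64$ and \eqref{om1} gives $448$. So $k=3$.
\end{proof}

\begin{rem}
For $k=3$ both computations give $\omega=56$, and \eqref{deg} gives $d=14$, the degree of the Severi variety $G(1,5)$.
\end{rem}

\section{Order $1$ congruences with few lines through the singular points of the fundamental scheme}

We can now state the main theorem.

\begin{theo}\label{main}
Let $\Sigma\subset G(1,N)$ be an irreducible order $1$ congruence with secant index $k\geq3$, and assume $s\geq2$. Then the smooth locus $X$ of the fundamental scheme is connected, and its codimension $c$ satisfies $k(c-1)=N-1$. If $c=2$, or if $s>\min(c,5)$, then one of the following holds.

1) $c=2$, and $\Sigma$ is the intersection of $G(1,N)$ with $N-1$ hyperplanes.

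2) $c=3$, and $\Sigma$ is the congruence of a trivector.

3) $c=5$ or $9$, and $\Sigma$ is the congruence of $3$-secant lines to the projected Severi variety in $\PP^{13}$ or $\PP^{25}$.

4) $(N,k,c)=(43,6,8)$ and $s\in\{6,7\}$.

\noindent In particular, if $s>\min(c,7)$, then $\Sigma$ is as in 1), 2) or 3).
\end{theo}

\begin{proof}
The first assertion is Proposition \ref{basic}. If $m\geq5$, then $s\geq6$, and Proposition \ref{barth} allows us to apply Lemma \ref{num} with $t=2$. So $(k,m)=(3,8)$ or $(6,7)$. In the second case $s\leq7$, for otherwise we could take $t=3$. If $2\leq m\leq4$, we apply Proposition \ref{small}. The congruences with $m=1$, with $m=2$, and with $k=3$ and $m\in\{4,8\}$ are identified in the next three propositions.
\end{proof}

We denote by $\cK$ the kernel of $\Omega(2)\rightarrow J(k)$. It is reflexive of rank $N-1$.

\begin{pro}\label{linear}
If $c=2$ and $s\geq2$, then $\cK$ is trivial and $\Sigma$ is the intersection of $G$ with $N-1$ hyperplanes.
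\end{pro}

\begin{proof}
We have $c_1(\cK)=N-1-k=0$, and $\cK$ is locally free on $U$. Over $U$, the variety $Y=\PP(J(k))$ is the zero scheme in $\mathcal I$ of the map $p^*\cK\rightarrow O(\eta)$, and it has codimension $N-1$. So on $Y^\circ$ we have $p^*\cK\simeq q^*N^\vee_{S/G}(\eta)$. It follows that $\cK$ is trivial on the lines of $S$ and that $\partial c_2(\cK)=0$. Since $\partial(\theta^2)=\eta\neq0$, we get $c_2(\cK)=0$.

The restriction $\cK'$ of $\cK$ to a general plane is a bundle, trivial on a line. So $H^0(\cK'(-1))$, $H^2(\cK'(-1))$ and $H^2(\cK'(-2))$ vanish, and $H^1(\cK'(-1))=0$ by Riemann-Roch. Thus $\cK'$ is $0$-regular with $c_1=0$, hence trivial.

Now let $\mathcal R$ be a reflexive sheaf on $\PP^n$, $n\geq3$, which is trivial on a general hyperplane. The maps $H^1(\mathcal R(l-1))\rightarrow H^1(\mathcal R(l))$ are surjective, and these groups vanish for $l\ll0$. So they all vanish and the trivializing sections lift. They trivialize $\mathcal R$ outside a finite set, hence everywhere. By induction $\cK$ is trivial.

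Thus $\PP(J(k))$ is the universal line over the intersection $\Sigma'$ of $G$ with $N-1$ hyperplanes, and it agrees with $Y$ over $U$. Any other component of $\Sigma'$ consists of lines contained in $\Sing Z$, so it meets $\Sigma$ in dimension at most $N-3$. But $\Sigma'$ is connected in dimension $N-2$, by Grothendieck's connectedness theorem. So $\Sigma'$ is irreducible. It is a generically reduced complete intersection in $G$, hence equal to $\Sigma$.
\end{proof}

\begin{pro}
If $c=3$ and $s\geq4$, then $\Sigma$ is the congruence of a trivector.
\end{pro}

\begin{proof}
We first show that $X$ is simply connected. The smooth variety $\mathcal H=E^\circ\times_S(Y^\circ\setminus E)$ is open in a tower of projective bundles over $X$, so $\pi_1(\mathcal H)\rightarrow\pi_1(X)$ is surjective. Let $\mathcal H'\subset\mathcal H$ be the inverse image of a general plane of $\PP^N$ by the second projection. By Deligne's theorem \cite[Theorem 1.1]{Fu-La}, $\pi_1(\mathcal H')\rightarrow\pi_1(\mathcal H)$ is surjective.

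On this plane $Q=O(1)\oplus O(a)$, and $\mathcal H'$ is a divisor in $\PP(Q)$ missing the tautological section. So it is defined in the total space of $O_{\PP^2}(k-2)$ by a monic equation in the fiber coordinate $w$. The substitution $w=z^{k-2}$ presents $\mathcal H'$ as the quotient of a surface of $\PP^3$ by a cyclic group with a fixed point. Hence $\mathcal H'$ is simply connected, and so is $X$.

It follows that $\mathrm{Pic}(X)$ injects into $H^2(X)$. By Proposition \ref{small}, $\det\cN=O_X(2k-1)$.

We now apply the Serre construction on $U$. Since $\Sing Z$ has codimension at least $5$, vector bundles on $\PP^N$ have the same $H^i$ on $U$ as on $\PP^N$ for $i\leq3$. The generator of
$$\Ext^3_U(O_X(k),O(1-k))=H^0(X,\det\cN(1-2k))$$
lifts to $\Ext^1_U(\cK,O(1-k))$, because $H^3(U,O(1-2k))$ and $H^2(U,T(-1-k))$ vanish. The lifted class generates the local $\mathcal Ext^1$, and $\cK$ has projective dimension at most $1$ on $U$. So the corresponding extension $\cF$ is locally free, of rank $N=2k+1$, with $c_1(\cF)=1$. We obtain an exact sequence on $U$ and its twisted dual:
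\begin{gather*}
0\rightarrow O(1-k)\rightarrow\cF\rightarrow\Omega(2)\rightarrow J(k)\rightarrow0,\\
0\rightarrow O(1-k)\rightarrow T(-1)\rightarrow\cF^\vee(1)\rightarrow J(k)\rightarrow0 .
\end{gather*}
Since $H^1(U,T\otimes T(-3))$ and $H^2(U,T(-1-k))$ vanish, the map $\Omega(2)\rightarrow J(k)$ lifts to $\psi:\Omega(2)\rightarrow\cF^\vee(1)$. Its determinant is a constant. Let us show that it is not zero.

Let $L$ be a general line of $\Sigma$. We have $\Omega(2)|_L=O\oplus O(1)^{2k}$, and $J(k)\otimes O_L$ is the sum of $O_L$ and a torsion sheaf. The conormal sequence of $\PP(J(k))\subset\mathcal I$ identifies the kernel of $\Omega(2)|_L\rightarrow J(k)\otimes O_L$ with $N^\vee_{Y/\mathcal I}(\eta)|_L$. This bundle comes from $\Sigma$, so it is $O_L^{2k}$. It is a quotient of $\cF|_L$, whence $\cF^\vee(1)|_L=O\oplus O(1)^{2k}$.

The map $\psi|_L$ induces a constant matrix between the subbundles $O(1)^{2k}$. This matrix is injective, because $\mathrm{Hom}(O_L(1),O_L^{2k})=0$. The map induced on the quotients $O_L$ is an isomorphism, since both are identified with $J(k)\otimes O_L$ modulo torsion. So $\psi$ is an isomorphism.

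Therefore $J(k)|_U$ is the cokernel of a map $T(-1)\rightarrow\Omega(2)$, which extends to $\PP^N$. Such a map is a trilinear form $\tau$ on $V^*$ with $\tau(x,x,y)=\tau(x,y,x)=0$, that is, a trivector. The line of $\Sigma$ through a general point $x$ is the kernel of $\tau(x,\cdot,\cdot)$.
\end{proof}

Zak's theorem cannot be used for $k=3$, since $Z$ is not known to be smooth. We use instead the Peirce decomposition of the algebras satisfying \eqref{polar}. These are the pseudo-composition algebras of Meyberg and Osborn \cite{Me-Os}; we include the identities we need.

\begin{pro}
If $k=3$, $m\in\{4,8\}$ and $s\geq6$, then $\Sigma$ is the congruence of $3$-secant lines to a projected Severi variety.
\end{pro}

\begin{proof}
Write $v(x)=x^2$ for a commutative product on $A=V^*$. The general plane $\langle x,x^2\rangle$ is stable under $v$, so it is a subalgebra. Hence $x^3=\lambda(x)x^2+\beta(x)x$. Here $\lambda$ and $\beta$ are regular outside codimension $2$, so they are polynomials. Replacing $v(x)$ by $v(x)-\frac23\lambda(x)x$, we may assume that $\lambda=0$, so that \eqref{polar} holds. By Example \ref{cubic} 1), it suffices to show that the algebra $A$ is determined by $m$.

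The map $v$ does not vanish identically on $X$, since a general line of $\Sigma$ meets $X$ in three distinct points. So a general point of $X$ is an idempotent $e$. Let $L$ be the multiplication by $e$. By \eqref{polar}, $(2L-1)(L+1)y=2\beta(e,y)e$. So $A$ splits into eigenspaces,
$$A=\CC e\oplus A_{1/2}\oplus A_{-1},$$
and the last two are orthogonal to $e$. Differentiating $x\wedge x^2$ at $e$, we see that $A_{1/2}$ is the tangent space to $X$ and that $\Pi_e$ is spanned by $e$ and $A_{-1}$. So $\dim A_{1/2}=2m$ and $\dim A_{-1}=m+1$.

Let $y\in A_{-1}$ and $w\in A_{1/2}$. We apply \eqref{polar} to the triples $(e,y,y)$, $(e,w,w)$ and $(e,y,w)$. This gives
$$y^2=-\beta(y)e,\qquad w^2=\tfrac12\beta(w)e+\phi(w),\qquad yw\in2\beta(y,w)e+A_{1/2},$$
where $\phi:A_{1/2}\rightarrow A_{-1}$ is quadratic. The triple $(y,y,w)$ gives $\beta(y,w)=0$ and
$$y(yw)=\tfrac34\beta(y)w .$$
So $A_{1/2}$ is a Clifford module. The triples $(y,w,w)$ and $(w,w,w)$ give
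\begin{equation}\label{cliff}
\beta(y,\phi(w))=\beta(w,yw),\qquad\phi(w,yw)=\tfrac34\beta(w)y,\qquad\phi(w)w=\tfrac34\beta(w)w .
\end{equation}
The first two relations imply $\beta(yw)=\frac34\beta(y)\beta(w)$. So the multiplication by $y$ is self-adjoint on $A_{1/2}$ when $\beta(y)\neq0$.

In the coordinates $te+y$, the quadric $D_e$ has equation $3t^2=\beta(y)$. Let $r$ be the rank of $\beta$ on $A_{-1}$. By Lemma \ref{cone}, $r=5$ if $m=4$, and $6\leq r\leq9$ if $m=8$.

The form $\beta$ is not zero on $A_{1/2}$. Otherwise, by \eqref{cliff}, the sum of $A_{1/2}$ and the radical of $\beta|_{A_{-1}}$ would be an ideal. In the quotient algebra, $x\wedge x^2=0$ defines the disjoint union of the point $e$ and a quadric. The image of $X$ would meet both, although $X$ is irreducible.

Let $\bar A$ be the quotient of $A_{1/2}$ by the radical of $\beta|_{A_{1/2}}$, and let $n>0$ be its dimension. Choose orthonormal vectors $y_1,\dots,y_r\in A_{-1}$. The multiplications by $\frac2{\sqrt3}y_i$ are anticommuting self-adjoint involutions $P_i$ of $\bar A$. So they are traceless, and $2^{\lfloor r/2\rfloor}$ divides $n$. Computing $\beta(\phi(w))$ from \eqref{cliff}, we find
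$$\sum_i\beta(w,P_iw)^2=\beta(w)^2 .$$
Taking Laplacians gives $8r=4(n+2)$, that is $n=2r-2$. For $m=8$ this forces $r=9$. In both cases $r=m+1$ and $n=2m$, so $\beta$ is nondegenerate.

The Clifford algebra has two simple modules, exchanged by $y\mapsto-y$. For $m=8$, the module $A_{1/2}$ is simple and its invariant form is unique up to a scalar. For $m=4$, the simple modules have dimension $4$ and their invariant forms are skew-symmetric. The two isotypic components are orthogonal, since $P_1\cdots P_5$ is self-adjoint. So $A_{1/2}$ is the tensor product of a simple module with a symplectic plane.

In both cases the module and its form are unique up to isomorphism and the sign of $y$. They determine $\phi$ by \eqref{cliff}, hence the algebra $A$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
By Examples \ref{series} and \ref{cubic} 1), the general congruences of types 1), 2) and 3) satisfy $s>\min(c,5)$. The congruence of Example \ref{cubic} 2) has $c=7$ and $s\geq5$, and it is not in the list. So it has $s=5$, and the constant $5$ in the theorem cannot be replaced by $4$.
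\end{rem}

In the two infinite series the singularities cannot be avoided. This brings us back to the smooth case.

\begin{coro}\label{smooth}
1) In case 1) of the theorem, $\dim\Sing Z\geq N-6$ if $N\geq6$. In case 2), $\dim\Sing Z\geq N-10$ if $N\geq10$.

2) If $Z$ is smooth, then $k\leq4$. If moreover $k=4$, then $Z$ is a Palatini $3$-fold in $\PP^5$ or the pfaffian $6$-fold of a trivector in $\PP^9$. So the list of \cite{Pes} is complete.
\end{coro}

\begin{proof}
We use the Barth-Larsen theorem \cite[3.2]{Laz}: a smooth $n$-fold in $\PP^M$ has the integral cohomology of $\PP^M$ in degrees $\leq2n-M$.

In case 1), suppose that a general $\PP^6$ misses $\Sing Z$. It cuts $Z$ along a smooth $4$-fold $Z'$, with $\mathrm{Pic}(Z')=\mathbb Zh$. Dualizing the resolution given by Proposition \ref{linear}, we get on $\PP^6$ an exact sequence
$$0\rightarrow O(-k)\rightarrow T(-2)|_{\PP^6}\rightarrow O^k\rightarrow\mathcal L\rightarrow0,$$
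where $\mathcal L$ is a line bundle on $Z'$. Then $h^0(\mathcal L(-1))=0$ and $h^0(\mathcal L)=k>1$, which is impossible for a multiple of $h$.

In case 2), suppose that a general $\PP^{10}$ misses $\Sing Z$. It cuts $Z$ along a smooth $7$-fold. The Barth-Larsen theorem and the Lefschetz theorem for smooth quasi-projective varieties \cite{Go-Ma} give $H^2(X)=\QQ h$ and $H^4(X)=\QQ h^2$. Since $m=2$, this contradicts Lemma \ref{num} 2).

If $Z$ is smooth and $k\geq4$, the theorem and 1) leave only a linear congruence in $\PP^5$ and the congruence of a trivector in $\PP^9$. This proves 2).
\end{proof}

The bounds in 1) are attained by the general congruences of Examples \ref{series}. We end with the case that we have not been able to decide. We know no example of it.

\begin{que}
Does case 4) of Theorem \ref{main} occur? Such a congruence would have $c_1(\cN)=26h$ and $\ch_2(\cN)=37h^2$, while $\ch_3(\cN)$ would not be a multiple of $h^3$.
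\end{que}

\end{document}
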